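\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\CP}[1]{\ensuremath{\mathbb{CP}^{#1}}}
\newcommand{\dth}{\partial_\theta}

\begin{document}
\title{Four-Manifolds without Closed Pseudoholomorphic Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Every almost complex structure on a closed 4-manifold is homotopic to a
smooth one which has no closed pseudoholomorphic curves, of any genus or in
any homology class. On a projective surface it is enough to change the
complex structure near a single ample curve. The proof combines Kuperberg's
aperiodic plug with the symplectic cobordisms of Eliashberg and Murphy, and
uses positivity of intersections to keep curves from passing through the plug.
\end{abstract}
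\maketitle

\section{Introduction}

Two points of the complex projective plane lie on a line. Gromov
\cite{Gromov} proved that this remains true for every almost complex
structure on $\CP{2}$ which is tamed by a symplectic form. McKay
\cite{McKay} and Sikorav \cite{Sikorav} showed that the lines then make up a
second projective plane, with a full theory of dual curves. Taubes
\cite{Taubes} found closed curves on much more general symplectic
4-manifolds. In all of this work the taming form supplies a bound on area.
How much of the theory is left without it?

Locally nothing changes. Globally, a given curve might escape as the
structure is deformed, but one could hope that others take its place. There
are curves of every genus and homology class to choose from, and many of them
are stable under all small deformations. Moreover, every closed almost
complex manifold carries a nonzero closed positive current, by a theorem of
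Sullivan \cite{Sullivan}. We will see that, nevertheless, all of the closed
curves can be removed at once, on any closed 4-manifold and in any homotopy
class.

Everything in this article is $C^\infty$. A \emph{closed curve} in an almost
complex manifold $(M,J)$ is a nonconstant $J$-holomorphic map $u:C\to M$ from
a compact connected Riemann surface without boundary. A 2-form $\Omega$
\emph{tames} $J$ if $\Omega(v,Jv)>0$ for all $v\neq0$. Write
$d^cr=-dr\circ J$. A compact domain $U\subset M$ has \emph{convex boundary}
if $U=\{r\le0\}$, where $0$ is a regular value of $r$ and $dd^cr$ tames $J$
near $\partial U$.

\begin{theorem}\label{thm:main}
Let $J_0$ be an almost complex structure on a closed connected 4-manifold
$M$. Let $U\subset M$ be a compact domain with convex boundary, possibly
empty, whose complement is connected and not empty. Then $J_0$ is homotopic,
by a homotopy which is constant near $U$, to an almost complex structure $J$
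for which every closed curve lies in $U$.
\end{theorem}

\begin{corollary}\label{cor:none}
Every almost complex structure on a closed 4-manifold is homotopic to one
with no closed curves.
\end{corollary}

\begin{corollary}\label{cor:ample}
Let $M$ be a complex projective surface and $D\subset M$ a smooth ample
curve. The complex structure can be deformed, inside any given neighborhood
of $D$, into an almost complex structure on $M$ with no closed curves.
\end{corollary}

For example, $\CP{2}$ has an almost complex structure which is the standard
one outside a thin neighborhood of the line at infinity, and which has no
lines, no conics, and no other closed curves. Its dual plane is empty. Proper
pseudocomplex structures can be deformed into almost complex ones
\cite{McKay}, so Corollary~\ref{cor:none} applies to their homotopy classes
as well.

\subsection{Other work on this subject}
Some complex surfaces have no curves: very general tori and K3 surfaces, and
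the surfaces of Inoue \cite{Inoue}. These live on very special manifolds. We
know of no earlier almost complex structure without closed curves on
$\CP{2}$, or on any rational surface. Cattalani \cite{Cattalani1,Cattalani2}
has studied 4-manifolds which are not assumed to be tame, from the opposite
direction, showing that an abundance of curves forces a taming form to exist.

Corollary~\ref{cor:none} is the analogue, for curves, of Kuperberg's theorem
\cite{Kuperberg} that a nowhere zero vector field on a 3-manifold can be
deformed to have no closed orbits. The correspondence between closed orbits
in $Y$ and holomorphic tori in $S^1\times Y$ is well known; Savelyev
\cite{Savelyev} has used it to relate the conjectures of Seifert and
Weinstein to elliptic curves. We take Kuperberg's plug as it stands, and we
place it by the covering argument of Wilson \cite{Wilson}. The other deep
ingredient is the existence theorem for symplectic cobordisms of Eliashberg
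and Murphy \cite{EM}. The new part is the construction in
Section~\ref{sec:blocks} of two pieces which close up the ends of such a
cobordism, and the proof that no closed curve survives, whether or not it is
a torus swept out by a closed orbit.

\section{Circle invariant structures}

We begin with a description of the argument, and then set up the tools.

\subsection{Rough ideas}
If an exact 2-form tames $J$, then Stokes' theorem rules out closed curves.
It also rules out such a form on a closed manifold. But Eliashberg and Murphy
provide exact symplectic forms on cobordisms. So we remove two copies of
$S^1\times B^3$ from $M$, and make the rest into an exact symplectic
cobordism. Its Liouville field flows out of one copy, the \emph{source}, and
into the other, the \emph{sink}.

Inside the two copies we use almost complex structures which are invariant
under the circle. Such a structure determines a vector field on $B^3$, and
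each orbit of this field sweeps out a holomorphic cylinder. Kuperberg's plug
stops the cylinders from closing up into tori. It has a second effect. Any
orbit which stays in the ball for all time comes from the plug and returns to
it, so its cylinder nearly closes up into a torus homologous to zero. By
positivity of intersections, a closed curve cannot meet that cylinder.

A closed curve can therefore enter the sink only among the orbits which are
attached to the boundary. Along those orbits we can prolong the exact form,
keeping it nonnegative on complex lines. Stokes' theorem then confines the
curve to the source, where there is no room for it.

\subsection{The drift}
Let $Y$ be a 3-manifold, $\theta$ the coordinate on $S^1$, and
$p:S^1\times Y\to Y$ the projection. An almost complex structure $J$ on
$S^1\times Y$ is \emph{invariant} if it is preserved by translation in
$\theta$. Its \emph{drift} is the vector field
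\[
X=p_*(-J\dth)
\]
on $Y$, which has no zeros. The planes spanned by $X$ and $\dth$ are complex
lines, and $(X,\dth)$ gives their complex orientation. So $S^1\times\gamma$
is a holomorphic surface for each orbit $\gamma$ of $X$.

\begin{lemma}\label{lem:extend}
Orient $S^1\times Y$, and let $X$ be a nowhere zero vector field on $Y$. Let
$A\subset Y$ be closed. Any invariant almost complex structure near
$S^1\times A$, with drift $X$ and the given orientation, agrees near
$S^1\times A$ with one defined on all of $S^1\times Y$ with the same
properties.
\end{lemma}
\begin{proof}
We can build such a structure from three pieces of invariant data: a function
$k$, with $-J\dth=X+k\dth$; a plane field complementary to the span of $X$
and $\dth$; and a complex structure on that plane field, with the appropriate
orientation. Every such structure arises in this way, since we can take the
orthogonal complement in an invariant Hermitian metric. Each piece of data is
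a section of a bundle with contractible fibers, and so it extends.
\end{proof}

\subsection{Closed curves and orbits}
We use positivity of intersections in the following form \cite{McDuff}. Let
$S$ be an embedded holomorphic surface in an almost complex 4-manifold, $u$ a
holomorphic map from a Riemann surface, and $u(z)\in S$. Then either $u$ maps
a neighborhood of $z$ into $S$, or else $z$ is isolated in $u^{-1}(S)$ and
the local intersection number at $z$ is positive.

For the rest of this section, $Y$ is a compact 3-ball and $S^1\times Y$ is
embedded in $(M,J)$. We assume that $J$ is invariant on a neighborhood of
$S^1\times Y$, and that its drift has no closed orbit in $Y$. Take a closed
curve $u:C\to M$. Its \emph{shadow} is the compact set
\[
K=p\big(u(C)\cap(S^1\times Y)\big)\subset Y .
\]

\begin{lemma}\label{lem:finite}
Let $\gamma\subset Y$ be a compact segment of an orbit. Then either
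$u^{-1}(S^1\times\gamma)$ is finite, or $S^1\times\gamma\subset u(C)$. Every
half orbit which stays in $Y$ forever contains points outside $K$.
\end{lemma}
\begin{proof}
Extend $\gamma$ slightly to an open segment $\gamma'$, so that
$S=S^1\times\gamma'$ is an embedded holomorphic annulus. Let $C'$ be the set
of points of $C$ having a neighborhood mapped into $S$. It is open in $C$,
and by positivity of intersections it is closed in $u^{-1}(S)$. So
$u:C'\to S$ is a proper holomorphic map, and it is not constant on any
component. If $C'$ is not empty, this map is onto. If $C'$ is empty, then
$u^{-1}(S^1\times\gamma)$ is discrete and compact.

If a half orbit lay in $K$, then $u(C)$ would contain $S^1\times\gamma$ for
arbitrarily long segments $\gamma$ of it. These are embedded surfaces of
arbitrarily large area, while $u$ has finite area.
\end{proof}

\begin{lemma}\label{lem:loop}
Let $\gamma$ be a loop in $Y$ made of finitely many orbit segments, all
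traversed forwards, joined by arcs which are disjoint from $K$. Then $\gamma$
is disjoint from $K$.
\end{lemma}
\begin{proof}
The ends of each segment lie outside $K$. By Lemma~\ref{lem:finite}, $u$
meets the torus $\gamma\times S^1$ at finitely many points of $C$. All of the
intersections lie over the interiors of the segments, where the torus is
holomorphic and has its complex orientation. So they all count positively.
But $Y$ is a ball, so the torus is homologous to zero.
\end{proof}

\section{Plugs}

\subsection{Kuperberg's plug}
Write $t$ for the last coordinate on the box $D^2\times[-1,1]$. Given a
vector field on the box which equals $\partial_t$ near the boundary, say that
$x\in D^2$ is \emph{trapped} if the forward orbit of $(x,-1)$ never leaves
the box.

\begin{theorem}[Kuperberg; Ghys; Matsumoto]\label{thm:plug}
There is a nowhere zero smooth vector field on $D^2\times[-1,1]$, equal to
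$\partial_t$ near the boundary, such that
\begin{enumerate}
\item if $x$ is not trapped, the orbit of $(x,-1)$ leaves the box at $(x,1)$;
\item there are no closed orbits;
\item the set of trapped points has nonempty interior;
\item there is exactly one minimal set.
\end{enumerate}
\end{theorem}

Here a minimal set is a minimal nonempty compact invariant set. The
construction, with the first two properties, is in \cite{Kuperberg}. For the
last two see \cite{Ghys,Matsumoto} and the detailed account in \cite{HR}. By
the first property, $x$ is trapped precisely when the backward orbit of
$(x,1)$ never leaves the box.

\subsection{One plug is enough}

\begin{lemma}\label{lem:disk}
Let $X$ be a nowhere zero vector field on a connected 3-manifold $O$ without
boundary, and let $B\subset O$ be compact. There is an embedded closed disk
$D\subset O$, transverse to $X$, and a compact set $D_0$ in the interior of
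$D$, such that the forward orbit and the backward orbit of each point of $B$
both meet $D_0$.
\end{lemma}
\begin{proof}
Take finitely many flow boxes $\Delta_i\times(-2\delta,2\delta)$ and compact
disks $\Delta_i'$ in the open disks $\Delta_i$, so that the sets
$\Delta_i'\times(-\delta,\delta)$ cover $B$. We choose disjoint closed
transverse disks, treating one box at a time. Take $x\in\Delta_i'$. The disks
chosen so far meet $\{x\}\times(\delta,2\delta)$ in a discrete set. So some
small disk about $x$, placed at some height in $(\delta,2\delta)$, misses
them. Finitely many of the concentric disks of half the radius cover
$\Delta_i'$. Keep the corresponding small disks, moving them slightly so that
their heights are distinct. Do the same at heights in $(-2\delta,-\delta)$.
When all of the boxes have been treated, let $D_0$ be the union of the closed
disks of half the radius.

It remains to join the disks into one. Their complement in $O$ is connected.
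Link them in a chain by disjoint embedded arcs, each of which continues a
radius of the disk at either end. Generic arcs are nowhere tangent to $X$. At
each point of such an arc, the planes which contain its tangent line and are
transverse to $X$ form an interval. So the arc thickens to a narrow band,
transverse to $X$, which fits onto the disks at both ends. Let $D$ be the
union of the disks and bands, with its corners rounded.
\end{proof}

\begin{proposition}\label{prop:plug}
Let $X$ be a nowhere zero vector field on a compact 3-manifold $Y$. Let $O$
be a connected open subset of the interior of $Y$, and let $B\subset O$ be
compact. Suppose that every half orbit which stays in $Y$ forever meets $B$.
Then there is a nowhere zero field $X'$, equal to $X$ outside a compact subset
of $O$, with these properties:
\begin{enumerate}
\item $X'$ has no closed orbit in $Y$.
\item There is a nonempty compact invariant set $\Lambda\subset O$ which lies
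in the limit set of every half orbit of $X'$ that stays in $Y$ forever.
\item Suppose that the forward $X$ orbit of $y\in\partial Y$ enters the
interior and reaches $B$ before it returns to $\partial Y$. Then the forward
$X'$ orbit of $y$ never returns to $\partial Y$. The same holds for backward
orbits.
\end{enumerate}
\end{proposition}
\begin{proof}
Apply Lemma~\ref{lem:disk} in $O$, and thicken $D$ to a thin flow box. Choose
a diffeomorphism $D\to D^2$ which carries $D_0$ into the set of trapped
points; this is possible because that set has interior. Replace $X$ in the
box by the field of Theorem~\ref{thm:plug}, and let $\Lambda$ be its minimal
set.

An orbit of $X'$ which passes through the box comes out where the orbit of
$X$ would have come out. So, forwards or backwards, an orbit of $X'$ follows
the corresponding orbit of $X$ outside the box until it is trapped. It is
trapped no later than the first passage of the $X$ orbit through $D_0$. An
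$X$ orbit which reaches $B$ goes on to meet $D_0$ before leaving $O$. This
proves (3).

Take a half orbit of $X'$ which stays in $Y$ forever. If it were never
trapped, it would correspond to a half orbit of $X$ which stays in $Y$
forever and misses $D_0$. But such a half orbit meets $B$, and hence $D_0$.
So our half orbit eventually remains in the box. It is therefore not closed.
Its limit set is a nonempty compact invariant subset of the box, so it
contains a minimal set, which must be $\Lambda$.
\end{proof}

\section{The source and the sink}\label{sec:blocks}

\subsection{An overtwisted collar}
Let $\phi\in[0,\pi]$ be the polar angle and $\psi$ the longitude on $S^2$. On
$S^1\times S^2$ put
\[
\alpha=h\,d\theta+g\,d\psi,\qquad h=\cos3\phi,\qquad g=\sin\phi\,\sin3\phi .
\]
This form is smooth, because $h$ is a polynomial in $\cos\phi$ and
$g=(4\cos^2\phi-1)\sin^2\phi$. We calculate
\[
\alpha\wedge d\alpha=
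\left(3+\frac{\cos\phi\,\sin6\phi}{2\sin\phi}\right)
\sin\phi\;d\theta\wedge d\phi\wedge d\psi .
\]
The bracket is positive between the poles, since $|\sin6\phi|\le6\sin\phi$,
and it equals $6$ at the poles. So $\alpha$ is a contact form. Along the
boundary of the disk $\{\theta=0,\ \phi\le\pi/3\}$ we have $\alpha=-d\theta$,
so the disk is tangent to the contact planes there. Thus $\ker\alpha$ is
overtwisted.

On the symplectization $(0,\infty)\times S^1\times S^2$, with first
coordinate $\rho$, put
\[
\lambda_0=\rho\alpha,\qquad H=\lambda_0(\dth)=\rho h .
\]
Choose a complex structure on $\ker\alpha$ which is compatible with $d\alpha$
and independent of $\theta$. Extend it by sending $\rho\,\partial_\rho$ to
the Reeb field of $\alpha$. We call the result the \emph{cylindrical}
structure $J$. It is invariant, it is preserved by dilations of $\rho$, it is
tamed by $d\lambda_0$, and $\lambda_0=d^c\rho$. Since
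$d\lambda_0(\dth,\cdot)=-dH$, its drift $X$ satisfies
\begin{equation}\label{eqn:drift}
X\rho=H,\qquad XH=d\lambda_0(\dth,J\dth)\ge\kappa\rho
\end{equation}
for some constant $\kappa>0$. So along each orbit $H$ increases, and $\rho$
is a strictly convex function of time. Fix a number $R>1+2/\kappa$.

\subsection{Filling in the collar}
Take two round 3-balls $Y_-$ and $Y_+$, and identify a radial collar of each
with part of $(0,\infty)\times S^2$:
\begin{itemize}
\item the collar of $Y_-$ is $1/2\le\rho\le2$, with $\rho=2$ on the boundary;
\item the collar of $Y_+$ is $1\le\rho\le R+2$, with $\rho=1$ on the boundary.
\end{itemize}
Call the rest of each ball its \emph{core}. To describe subsets, we give
$\rho$ the value $1/2$ on the core of $Y_-$, and the value $R+2$ on the core
of $Y_+$. We always regard the collars as continuing slightly beyond the
boundaries. The cylindrical structure orients $S^1\times Y_\pm$.

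\begin{lemma}
The field $X$ extends from the collar to a nowhere zero field on $Y_\pm$.
\end{lemma}
\begin{proof}
We must show that $X$ has degree zero on a concentric sphere in the collar.
Because $XH>0$, the straight line homotopy from $X$ to the Euclidean gradient
of $H$ has no zeros. The direction of this gradient is a map $F:S^2\to S^2$
which commutes with rotations in $\psi$. At the poles the gradient is
$h\,\nabla\rho$, and both $h$ and $\nabla\rho$ change sign from one pole to
the other. So $F$ sends both poles to the same pole. If $z$ is the height
function on $S^2$, then $F$ pulls back the area form to
$\pm\,d(z\circ F)\wedge d\psi$, whose integral is therefore zero.
\end{proof}

\begin{proposition}\label{prop:blocks}
There are invariant almost complex structures $J_\pm$ on $S^1\times Y_\pm$
such that $J_-$ is cylindrical where $\rho\ge1$ and $J_+$ is cylindrical
where $\rho\le R$. Their drifts $X_\pm$ satisfy (1) and (2) of
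Proposition~\ref{prop:plug}, for some sets $\Lambda_\pm$. Moreover:
\begin{itemize}
\item[$(-)$] Some forward orbit and some backward orbit of $X_-$ start on
$\partial Y_-$ and stay in $Y_-$ forever.
\item[$(+)$] The forward $X_+$ orbit of any point of $\partial Y_+$ with
$h\ge0$ enters the interior of $Y_+$ and never returns to $\partial Y_+$. So
does the backward orbit of any point of $\partial Y_+$ with $h\le0$.
\end{itemize}
\end{proposition}
\begin{proof}
Extend $X$ over the cores. On each collar $H$ is bounded and $XH$ is bounded
away from zero, so a half orbit which stays in the ball forever must meet the
core. Hence Proposition~\ref{prop:plug} applies with
\begin{align*}
O&=\{\rho<1\}, & B&=\{\rho\le3/4\} && \text{in }Y_-,\\
O&=\{\rho>R\}, & B&=\{\rho\ge R+1\} && \text{in }Y_+ .
\end{align*}
Let $X_\pm$ be the resulting fields, and construct $J_\pm$ by
Lemma~\ref{lem:extend}.

In $Y_-$, consider the $X$ orbit through a point where $\rho=3/4$ and $h=0$.
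By \eqref{eqn:drift}, $\rho$ has its minimum there, and increases to $2$ in
finite time in both directions. This orbit runs from $\partial Y_-$ to
$\partial Y_-$ and touches $B$. Applying part (3) of
Proposition~\ref{prop:plug} to its two ends gives $(-)$.

In $Y_+$, along the forward $X$ orbit of a boundary point with $h\ge0$, the
function $H$ is positive and increasing. So $\rho$ increases until the orbit
reaches $B$. The same is true along the backward orbit of a point with
$h\le0$. Part (3) gives $(+)$.
\end{proof}

We call $(S^1\times Y_-,J_-)$ the \emph{source} and $(S^1\times Y_+,J_+)$ the
\emph{sink}.

\subsection{Curves in the source and the sink}
Suppose that the source or the sink is embedded in an almost complex
4-manifold, and let $K$ be the shadow in it of a closed curve. By
Lemma~\ref{lem:finite}, some point of $\Lambda_\pm$ lies outside $K$. Let $b$
be a small open ball about that point, disjoint from $K$. Every half orbit
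which stays in $Y_\pm$ forever visits $b$ at arbitrarily distant times.

\begin{proposition}\label{prop:source}
No closed curve lies in the interior of the source.
\end{proposition}
\begin{proof}
Suppose that one does. Then $K$ is not empty, and is disjoint from the two
connected sets $b$ and $\partial Y_-$. Take $y\in K$. Each half of the orbit
of $y$ reaches one of these two sets. So $y$ lies on an orbit segment with
both ends in $b\cup\partial Y_-$. By $(-)$, there is an orbit segment running
forwards from $\partial Y_-$ to $b$, and another running forwards from $b$ to
$\partial Y_-$. Using one of these if necessary, together with arcs in $b$ and
in $\partial Y_-$, we complete the segment through $y$ to a loop as in
Lemma~\ref{lem:loop}. That lemma says that $y\notin K$, a contradiction.
\end{proof}

Let $\Sigma_+$ and $\Sigma_-$ be the open subsets of $\partial Y_+$ on which
$h>0$ and $h<0$. Let $T_+\subset Y_+$ be the union of the forward orbits of
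points of $\Sigma_+$, and $T_-\subset Y_+$ the union of the backward orbits
of points of $\Sigma_-$. The drift is transverse to $\Sigma_\pm$. By $(+)$,
the sets $T_\pm$ are disjoint and open in $Y_+$, and the forward and backward
flows give diffeomorphisms
\[
\Sigma_+\times[0,\infty)\to T_+,\qquad \Sigma_-\times[0,\infty)\to T_- .
\]

\begin{proposition}\label{prop:sink}
The shadow of any closed curve in the sink lies in $T_+\cup T_-$.
\end{proposition}
\begin{proof}
Take $y\in Y_+$ outside $T_+\cup T_-$. Its orbit can meet $\partial Y_+$ only
at a point where $h=0$, and by $(+)$ it does not leave $Y_+$ there. So the
whole orbit stays in $Y_+$, and $y$ lies on a segment with both ends in $b$.
Close this segment with an arc in $b$, and apply Lemma~\ref{lem:loop}.
\end{proof}

\section{Assembling the structure}

\subsection{Symplectic cobordisms}
The \emph{Liouville field} $Z$ of a 1-form $\lambda$, with $d\lambda$
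symplectic, is defined by $d\lambda(Z,\cdot)=\lambda$. Let $V$ be a compact
connected 4-manifold with two boundary components $\partial_\pm V$, carrying
cooriented contact structures $\xi_\pm$. Say that a nondegenerate 2-form on
$V$ is \emph{adapted} if near the boundary it equals $d\lambda$, for a 1-form
$\lambda$ which induces $\xi_\pm$ and whose Liouville field points into $V$
along $\partial_-V$ and out of $V$ along $\partial_+V$.

\begin{theorem}[Eliashberg and Murphy \cite{EM}]\label{thm:EM}
Suppose that $\xi_-$ and $\xi_+$ are both overtwisted. Then every adapted
2-form is homotopic, through adapted 2-forms, to an exact symplectic form
$d\lambda_V$, where $\lambda_V$ itself satisfies the above conditions along
the boundary.
\end{theorem}

This is the four-dimensional case of their Theorem 1.1. It is the case in
which both ends are required to be overtwisted.

\subsection{Gluing}

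\begin{proposition}\label{prop:glue}
Take $M$, $J_0$ and $U$ as in Theorem~\ref{thm:main}. Then $J_0$ is
homotopic, by a homotopy which is constant near $U$, to a structure $J$ for
which $M\setminus U$ contains disjoint copies of the source and the sink, with
the following property. Write
\[
G=\{\rho\le1\}\subset S^1\times Y_-,\qquad
G'=\{\rho>R\}\subset S^1\times Y_+ .
\]
There is a 1-form $\lambda$ on $M\setminus G'$ such that
\begin{enumerate}
\item $\lambda=0$ on $U\cup G$;
\item $d\lambda$ tames $J$ outside $U\cup G\cup G'$;
\item $\lambda=\lambda_0$ on the part $1\le\rho\le R$ of the sink.
\end{enumerate}
\end{proposition}
\begin{proof}
Multiply the defining function $r$ of $U$ by a large constant, and change it
away from $\partial U$, so that $\{0\le r\le1\}$ is a thin collar near which
$dr\ne0$ and $dd^cr$ tames $J_0$. Embed $S^1\times Y_\pm$, preserving
orientation, as disjoint tubular neighborhoods of small circles in
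$\{r>1\}$. The complex structures on an oriented $\mathbb{R}^4$ form a space
homotopy equivalent to $S^2$, and each neighborhood retracts to a circle. So
we can homotope $J_0$, near these neighborhoods, to a structure $J_1$ which
equals $J_\pm$ on them.

Let $N$ be the union of $\{r\le1\}$ and the source. On the collar of the
source, redefine $r$ to be $\rho-1$. Take a smooth convex function $\chi$
which vanishes on $(-\infty,0]$ and has $\chi'>0$ on $(0,\infty)$. Define
$\lambda_-=d^c\chi(r)$ near $N$, extended by zero over $U\cup G$. Then
\[
d\lambda_-(v,J_1v)=\chi''(r)\big(dr(v)^2+dr(J_1v)^2\big)
+\chi'(r)\,dd^cr(v,J_1v),
\]
so $d\lambda_-$ tames $J_1$ where $r>0$. Its Liouville field $Z$ points out
of $N$, because
\[
0<d\lambda_-(Z,J_1Z)=\lambda_-(J_1Z)=\chi'(r)\,dr(Z).
\]
On the boundary of the source, $\lambda_-$ induces the overtwisted contact
structure $\ker\alpha$.

If $U$ is not empty, then $\partial N$ is not connected. In that case, join
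its components by disjoint arcs outside $N$ and the sink, with ends away from
an overtwisted disk. Thicken the arcs to 1-handles, and extend $\lambda_-$
over them by Weinstein's construction \cite{Weinstein}. Because $S^2$ is
simply connected, we can homotope $J_1$ near the arcs, keeping it fixed near
$N$, so that it is tamed by $d\lambda_-$ on the handles. Add the handles to
$N$. Now $\partial N$ is connected and overtwisted, and the Liouville field
still points out of $N$.

Let $V$ be the closure of the complement of $N$ and the sink. It is
connected. Put $\partial_-V=\partial N$ and
$\partial_+V=S^1\times\partial Y_+$. The Liouville field $\rho\,\partial_\rho$
of $\lambda_0$ points into the sink, hence out of $V$. The forms taming $J_1$
at a point make up a convex set. So there is a 2-form on $V$ which tames
$J_1$, equals $d\lambda_-$ near $\partial_-V$, and equals $d\lambda_0$ near
$\partial_+V$. It is adapted, and Theorem~\ref{thm:EM} produces $\lambda_V$.

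The contact forms which $\lambda_V$ induces on the boundary are those of
$\lambda_-$ and $\lambda_0$, multiplied by positive functions. For a large
constant $k$, we can attach a piece of a symplectization to each end of $V$,
so that the contact forms become those of $e^{-k}\lambda_-$ and
$e^k\lambda_0$. This only adds collars, so it changes neither the manifold $V$
nor the homotopy class of the adapted form. Identify collars of the boundary
by the Liouville flows. Then $e^{-k}\lambda_-$, $\lambda_V$ and $e^k\lambda_0$
fit together into a smooth 1-form on $M\setminus G'$. Multiply it by $e^{-k}$
to obtain $\lambda$.

Finally, choose $J$ to equal $J_1$ outside $V$ and near $\partial V$, and to
be tamed by $d\lambda$ on $V$. The complex structures tamed by a nondegenerate
2-form make up a contractible space. Hence the homotopy of adapted forms gives
a homotopy from $J_1$ to $J$ which is supported in $V$.
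\end{proof}

\section{The absence of closed curves}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $J$ and $\lambda$ from Proposition~\ref{prop:glue}, and let $u:C\to M$
be a closed curve. We first prolong $\lambda$ over the part of the sink which
$u$ can reach, and then apply Stokes' theorem.

Follow the forward orbit of a point of $\Sigma_+$. It starts with $\rho=1$
and $0<H\le1$. By \eqref{eqn:drift}, $H$ increases along it and
\[
0<\frac{d\rho}{dH}=\frac{H}{XH}\le\frac1\kappa .
\]
So it crosses every level $H=c$, for $1<c<2$, transversely and while
$\rho\le1+2/\kappa<R$. In the same way, the backward orbit of a point of
$\Sigma_-$ crosses every level $H=-c$ while $\rho<R$. By Sard's theorem we can
choose $c\in(1,2)$ so that $u$ is transverse to the hypersurfaces $H=\pm c$ in
the region $1<\rho<R$ of the sink.

Let $S_\pm\subset T_\pm$ be the surface formed by these first crossings of the
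level $H=\pm c$. Let $T_\pm'\subset T_\pm$ consist of $S_\pm$ and the points
beyond it on the same half orbits. Sliding along orbits defines submersions
$\pi:T_\pm'\to S_\pm$, and hence retractions
\[
P:S^1\times T_\pm'\to S^1\times S_\pm,\qquad P(\theta,y)=(\theta,\pi(y)).
\]

We claim that $P^*d\lambda$ is nonnegative on complex lines, and vanishes on
only one complex line at each point, namely the span $L$ of $X_+$ and $\dth$.
On $S^1\times S_\pm$ the form $\lambda$ restricts to $\pm c\,d\theta+\beta$,
where $\beta$ is a 1-form on $S_\pm$. So $P^*d\lambda=\pi^*d\beta$ has $L$ in
its kernel, and descends to the complex line $TM/L$. It is enough to see that
it is a positive area form on $TM/L$. At a point of $S^1\times S_\pm$, the
form $d\lambda$ tames $J$, so it is positive on $L$ and induces the complex
orientation of $M$. It is therefore positive on its orthogonal complement
$L^\perp$, oriented by the isomorphism $L^\perp\to TM/L$. Since
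$d\lambda(\dth,\cdot)=-dH$, the plane $L^\perp$ is tangent to
$S^1\times S_\pm$, where $P$ is the identity. So $P^*d\lambda$ is positive on
$TM/L$ at these points. In particular $d\beta$ has no zeros. As $\pi$ is a
submersion, $\pi^*d\beta$ is nowhere zero on $TM/L$, and it keeps its sign
along each half orbit. This proves the claim.

Now put
\[
C_\pm=u^{-1}(S^1\times T_\pm').
\]
By Proposition~\ref{prop:sink}, the compact shadow of $u$ in the sink is
covered by the disjoint relatively open sets $T_\pm$. Each $T_\pm'$ is closed
in $T_\pm$. So $C_+$ and $C_-$ are disjoint and compact. By our choice of $c$,
they are surfaces with smooth boundary $u^{-1}(S^1\times S_\pm)$. Let $C_0$ be
the closure of the rest of $C$. Any part of $u(C_0)$ in the sink lies over the
initial segments of the half orbits, where $\rho<R$. So $\lambda$ is defined
along $u(C_0)$.

On $\partial C_\pm$ we have $u^*\lambda=u^*P^*\lambda$. Stokes' theorem gives
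\[
\int_{C_0}u^*d\lambda+\int_{C_+}u^*P^*d\lambda+\int_{C_-}u^*P^*d\lambda=0 .
\]
All three integrands are nonnegative, so all three vanish.

Since $u$ is not constant, $du\neq0$ on a dense set. Hence $u(C_0)$ avoids the
region where $d\lambda$ tames $J$, and $u(C_0)\subset U\cup G$. In particular
$C_\pm$ have no boundary, so $C$ is one of $C_0$, $C_+$, $C_-$. If $C=C_\pm$,
then $u$ is everywhere tangent to $L$, so $\pi\circ p\circ u$ is constant.
Then $u$ is a nonconstant holomorphic map from a compact Riemann surface into
the cylinder over a single orbit, which is impossible. So $C=C_0$, and the
connected set $u(C)$ lies in $U$ or in $G$. By Proposition~\ref{prop:source},
it does not lie in $G$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:none}]
Take $U$ empty, in each component of the manifold.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ample}]
Let $s$ be a section of $\mathcal{O}(D)$ which defines $D$, and take a
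Hermitian metric of positive curvature on $\mathcal{O}(D)$. Then $-\log|s|$ is
strictly plurisubharmonic on $M\setminus D$. For small $\varepsilon$, the
domain $U=\{|s|\ge\varepsilon\}$ has convex boundary. Its complement is a thin
tubular neighborhood of $D$, which is connected because $D$ is ample. By the
maximum principle there is no closed curve in $U$. Apply
Theorem~\ref{thm:main}.
\end{proof}

The theorem also lets us keep some curves while discarding the others.

\begin{corollary}
Let $M$ be the blowup of a compact connected complex surface at a point. The
complex structure of $M$ is homotopic to an almost complex structure whose
only closed curves are the exceptional sphere and its branched covers.
\end{corollary}
\begin{proof}
Let $U$ be the preimage of a small closed coordinate ball about the point. A
closed curve in $U$ projects to a constant map into the ball, so it lies in
the exceptional sphere.
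\end{proof}

\section{Directions for further investigations}

We have removed the closed curves, but not the entire ones. An orbit in
$\Lambda_\pm$ sweeps out a holomorphic copy of $\mathbb{C}/\mathbb{Z}$, so
none of our structures is Brody hyperbolic. McKay \cite{McKay} asked whether
the 4-torus has a Brody hyperbolic pseudocomplex structure. Bangert
\cite{Bangert} had shown that no almost complex structure tamed by the
standard symplectic form is hyperbolic. This article does not settle the
question for structures which are not tame. We suspect that entire curves are
more persistent than closed ones, and that a hyperbolic almost complex
structure on a closed 4-manifold is always tame.

Our structures are smooth, and are built with partitions of unity. We do not
know whether Corollary~\ref{cor:none} holds for real analytic structures. Nor
do we know whether the structures without closed curves can contain an open
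set on $\CP{2}$, or whether a closing lemma restores some curve after an
arbitrarily small perturbation.

\end{document}
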